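\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spn}{span}

\title{Volume polynomials that are not attained}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every degree at least three there is a volume polynomial with integer coefficients which does not come from nef classes on any compact K\"ahler manifold or on any projective variety. This answers a question of Huh, Micha{\l}ek, Wang and Xiao. We also give an application to finite reflection groups.
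\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Nef $(1,1)$-classes $\delta_1,\ldots,\delta_n$ on a compact connected K\"ahler manifold $X$ of dimension $d$ define the polynomial
\[
f_\delta=\frac1{d!}\int_X(\lambda_1\delta_1+\cdots+\lambda_n\delta_n)^d\in\RR[\lambda_1,\ldots,\lambda_n].
\]
Limits of such polynomials are called \emph{K\"ahler volume polynomials}. The same formula makes sense for nef $\RR$-divisor classes on a projective variety over an algebraically closed field $k$. Non-negative rational multiples of the $f_\delta$ with semiample divisors $\delta_i$ are called \emph{realizable over $k$}, and their limits are the \emph{volume polynomials over $k$}, see \cite{GHMSW,Huh26}. We say that a polynomial is \emph{attained} if it equals $f_\delta$ for some nef classes, either on a compact K\"ahler manifold or on a projective variety over some algebraically closed field.

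It is natural to ask whether the limit in these definitions is needed. For convex bodies $A_1,\ldots,A_n\subset\RR^d$ it is not: the polynomials
\[
f_A=\frac1{d!}\vol(\lambda_1A_1+\cdots+\lambda_nA_n)
\]
form a closed set, by a compactness theorem of Shephard \cite{She}. The same holds for determinantal polynomials of positive semidefinite matrices \cite[Section~2.1]{HMWX}. Huh, Micha{\l}ek, Wang and Xiao ask in \cite[Section~2]{HMWX} whether, likewise, every K\"ahler volume polynomial is of the form $f_\delta$ on a compact K\"ahler manifold.

Every $f_A$ is a K\"ahler volume polynomial and a volume polynomial over every $k$. Our main result therefore gives a negative answer.

\begin{theorem}[Non-attainment]\label{thm:main}
For every $d\geq3$ there are convex bodies $A_1,\ldots,A_{24}$ in $\RR^d$ such that $f_A$ has integer coefficients and is not attained.
\end{theorem}

The bound on the degree is optimal, and the example also settles the corresponding question about realizable polynomials.

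\begin{theorem}[Closedness, =Corollary~\ref{cor:closed}]
Let $n\geq24$ and $d\geq1$. The polynomials $f_\delta$ of $n$ nef classes on compact K\"ahler manifolds of dimension $d$ form a closed set if and only if $d\leq2$.
\end{theorem}

\begin{theorem}[Realizability, $\subset$ Corollary~\ref{cor:realizable}]
In every degree $d\geq3$ there is a polynomial with integer coefficients which is a volume polynomial over every algebraically closed field and is realizable over none.
\end{theorem}

In contrast, a volume polynomial with rational coefficients is always realizable if it is bivariate \cite[Theorem~21]{Huh12} or quadratic \cite[Theorem~1.8]{HHMWW}. The basis generating polynomial of the Fano matroid is not realizable in characteristic different from two, but it is realizable in characteristic two \cite{GHMSW}, and so it is attained. Inequalities between intersection numbers, such as those of \cite{HMWX,Zeng}, pass to limits and cannot detect our example. For the different problem of realizing coordinate projection volumes by a single convex body, a failure of closedness found by Zhang, Zhao and S.~Wang is reported in \cite[Section~1.2]{Huh26}.

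Our obstruction is that a divisor has only finitely many components. Seventeen of the bodies force any $X$ attaining $f_A$ to carry effective divisors which behave like the boundary divisors of the permutohedral threefold. For this step we use the description of the kernel of a Lefschetz operator due to Hu and Xiao \cite{HX}, which builds on work of Shenfeld and van Handel \cite{SvH}. Two further bodies are self-similar infinite sums of segments. They force one of the divisors to have infinitely many components.

In Section~\ref{sec:coxeter} we apply the same tools to polytopes.

\begin{theorem}[Reflection groups, =Theorem~\ref{thm:coxeter}]
Let $W$ be an irreducible finite reflection group of rank at least three. The polynomial $f_A$ of a set of generators of the cone of generalized $W$-permutohedra is attained if and only if $W$ is not of type $H_3$ or $H_4$.
\end{theorem}

\begin{remark}
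We have not tried to minimize the number $24$. We also do not address the further question of \cite{HMWX} whether every K\"ahler volume polynomial is a volume polynomial over $\mathbb C$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Unless stated otherwise, $X$ has dimension $d\geq3$ and is of one of two kinds.
\begin{itemize}
\item[(K)] $X$ is a compact connected K\"ahler manifold. We put $\cN(X)=H^{1,1}(X,\RR)$, and a \emph{polarization} is a K\"ahler class.
\item[(P)] $X$ is a smooth projective variety over an algebraically closed field. We put $\cN(X)=N^1(X)_\RR$, and a \emph{polarization} is a rational ample class.
\end{itemize}
Positive multiples of attained polynomials are attained, since we may rescale the classes. Pulling back along an alteration \cite{dJ} therefore shows that smoothness in (P) is no restriction. Divisors have real coefficients, and we use the same letter for a divisor and its class. We need three standard facts, in which $\omega$ is a polarization.

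\begin{itemize}
\item[(F1)] Let $Z$ be $X$, a prime divisor, or the product of two distinct prime divisors. Then $Z$ has non-negative intersection with products of nef classes. For any $\beta\in\cN(X)$ the classes $c\omega\pm\beta$ are nef for large $c$. Hence, if $\Omega$ is a product of nef classes and the number $Z\Omega\omega^j$ is zero, then $Z\Omega\beta_1\cdots\beta_j=0$ for all $\beta_i\in\cN(X)$.
\item[(F2)] (Hodge index theorem.) Let $Z$ be $X$ or a prime divisor, and let $\Omega$ be a product of $\dim Z-2$ nef classes. Then the form $(\alpha,\beta)\mapsto\alpha\beta\Omega Z$ on $\cN(X)$ has at most one positive eigenvalue. For $Z=X$ and $\Omega=\omega^{d-2}$ it is non-degenerate. For (K) apply \cite{DN} to a resolution of $Z$. For (P) see \cite[Section~1.6]{Laz} and \cite[Section~19.3]{Ful98}.
\item[(F3)] Let $L$ be nef with $L^d>0$. After pulling back to a modification of $X$ of the same kind, $L$ is the sum of a polarization and an effective divisor. For (K) see \cite[Theorem~0.5]{DP} and \cite[Theorem~1.4]{Bou}. For (P) this is Kodaira's lemma \cite[Section~2.2]{Laz}, and no modification is needed.
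\end{itemize}

Convex bodies are non-empty compact convex sets, and $h_A$ is the support function of $A$. The mixed volume $V$ is normalized by $V(A,\ldots,A)=\vol(A)$. It extends multilinearly to differences of support functions, and it vanishes if one argument is a linear function. We use the following special cases of the projection formula \cite[Sections~5.1 and~5.3]{Sch}. Here $E$ is a three-dimensional Euclidean space.
\begin{itemize}
\item[(M1)] For $0\neq m\in E$, the number $V([0,m],h,h')$ is a fixed positive multiple of the mixed area of the restrictions of $h$ and $h'$ to $m^\perp$.
\item[(M2)] If $A,A'\subset e^\perp\subset E$, then $V(A,A',h)=c\,(h(e)+h(-e))$, where $c$ is a positive multiple of the mixed area of $A$ and $A'$.
\item[(M3)] Let $Y$ be the standard simplex in $\RR^{d-3}$. A mixed volume in $E\times\RR^{d-3}$ of bodies in $E$ and copies of $Y$ vanishes unless $Y$ occurs exactly $d-3$ times. In that case it is a fixed positive rational multiple of the mixed volume in $E$ of the other three bodies.
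\end{itemize}

\subsection{Effective divisors from intersection numbers}

\begin{lemma}\label{lem:lorentz}
Let $q$ be a symmetric bilinear form with at most one positive eigenvalue, and let $q(a,b)=0$.
\begin{enumerate}
\item If $q(a,a)\geq0$ and $a$ is not in the radical of $q$, then $q(b,b)\leq0$.
\item If $q(a,a)>0$ and $q(b,b)=0$, then $b$ is in the radical of $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (2) the form is negative semidefinite on $a^\perp$. By the Cauchy--Schwarz inequality $b$ is orthogonal to $a^\perp$, and it is also orthogonal to $a$. For (1), suppose $q(b,b)>0$. Then $q(a,a)\leq0$, and (2) with the roles exchanged puts $a$ in the radical.
\end{proof}

The first step of the next proof is the kernel theorem of Hu and Xiao \cite{HX} for a nef and big class. We include the argument, which follows the method of \cite{SvH,HX}, in order to cover (K) and all characteristics at once. The second step is a form of the negativity lemma.

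\begin{proposition}\label{prop:effective}
Let $L$ and $L-\delta$ be nef classes with $L^d>0$ and $L^{d-1}\delta=L^{d-2}\delta^2=0$. Then $\delta$ is the class of an effective divisor.
\end{proposition}
\begin{proof}
Effective divisors can be pushed forward along modifications. By (F3) we may therefore assume $L=\omega+\sum n_\Gamma\Gamma$, with $\omega$ a polarization, $n_\Gamma>0$, and $\Gamma$ running over a finite set $\cG$ of prime divisors. Then $L^j\omega^{d-j}\geq L^{j-1}\omega^{d-j+1}\geq\cdots\geq\omega^d>0$. For $0\leq j\leq d-2$ put
\[
q_j(\alpha,\beta)=\alpha\beta L^j\omega^{d-2-j},\qquad
\cG_j=\{\Gamma\in\cG\mid L^j\omega^{d-1-j}\Gamma=0\},
\]
and let $R_j$ be the radical of $q_j$. We have $q_j(L,L)>0$. Moreover $R_0=0$ by (F2), and $\delta\in R_{d-2}$ by Lemma~\ref{lem:lorentz}. By (F1), every $\Gamma\in\cG_j$ lies in $R_j$ and satisfies $L^{d-1}\Gamma=0$.

\emph{Step 1.} We show that $R_j\subset R_{j-1}+\spn\cG_j$ for $j\geq1$. Let $\eta\in R_j$. Since $q_{j-1}(\eta,L)=q_j(\eta,\omega)=0$, the form $q_{j-1}$ is negative semidefinite on $R_j$. After adding an element of $\spn\cG_j$ to $\eta$, we may thus assume that $q_{j-1}(\eta,\Gamma)=0$ for all $\Gamma\in\cG_j$. For $\Gamma\in\cG$ consider the form
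\[
q_\Gamma(\alpha,\beta)=\alpha\beta L^{j-1}\omega^{d-2-j}\Gamma .
\]
We claim that $q_\Gamma(\eta,\eta)\leq0$. If $\Gamma\notin\cG_j$, then $q_\Gamma(L,\omega)>0$ and $q_\Gamma(L,\eta)=q_j(\eta,\Gamma)=0$, so Lemma~\ref{lem:lorentz}(1) applies with $a=L$. If $\Gamma\in\cG_j$, then $q_\Gamma(\omega,\eta)=q_{j-1}(\eta,\Gamma)=0$. In this case the lemma applies with $a=\omega$ unless $q_\Gamma(\omega,\omega)=0$, and then $q_\Gamma=0$ by (F1). This proves the claim. Now
\[
0=q_j(\eta,\eta)=q_{j-1}(\eta,\eta)+\sum_{\Gamma\in\cG} n_\Gamma q_\Gamma(\eta,\eta)
\]
is a sum of non-positive terms. Hence $q_{j-1}(\eta,\eta)=0$, and $\eta\in R_{j-1}$ by Lemma~\ref{lem:lorentz}(2).

\emph{Step 2.} By Step~1 we can write $\delta=G_+-G_-$, where $G_\pm$ are effective divisors without common components and $L^{d-1}G_-=0$. Suppose $G_-\neq0$. Then $\omega^{d-1}G_->0$, so there is a $j$ with $q_j(G_-,\omega)>0$ and $q_j(G_-,L)=0$. For this $j$ we get
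\[
q_j(G_-,G_-)=q_j(G_-,G_+)+q_j(G_-,L-\delta)\geq0 .
\]
The two parts of Lemma~\ref{lem:lorentz} now give $G_-\in R_j$, which contradicts $q_j(G_-,\omega)>0$.
\end{proof}

\begin{lemma}\label{lem:linear}
Suppose that $f_A=f_\delta\neq0$. If $\sum c_ih_{A_i}$ is a linear function, then $\sum c_i\delta_i=0$.
\end{lemma}
\begin{proof}
Put $\eta=\sum c_i\delta_i$ and $L=c\sum\delta_i$ with $c>\max|c_i|$. Then $L$ and $L\pm\eta$ are nef, $L^d>0$, and $L^{d-1}\eta=L^{d-2}\eta^2=0$. By Proposition~\ref{prop:effective} both $\eta$ and $-\eta$ are classes of effective divisors. Intersecting with $\omega^{d-1}$ shows that these divisors are zero.
\end{proof}

So whenever $f_A=f_\delta\neq0$, there is a linear map $h\mapsto[h]\in\cN(X)$, defined on the span of the $h_{A_i}$ and the linear functions, which sends $h_{A_i}$ to $\delta_i$ and linear functions to zero. It satisfies $[h_1]\cdots[h_d]=V(h_1,\ldots,h_d)$. We write $[A]$ for $[h_A]$.

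\subsection{Weight polytopes}\label{sec:weights}
Let $W$ be an irreducible finite reflection group on a Euclidean space $E$ of dimension $r\geq3$, see \cite{Hum}. We regard $m\in E$ also as the linear function $m(z)=\la m,z\ra$. Normalize the roots by $\la\alpha,\alpha\ra=2$, and let $\varpi_1,\ldots,\varpi_r$ be the basis dual to the simple roots $\alpha_1,\ldots,\alpha_r$. The set $U=\bigcup_iW\varpi_i$ contains exactly one vector on each ray of the fan of chambers. For $u\in U$ put
\[
P_u=\conv(Wu),\qquad Q_u=\conv(Wu\setminus\{u\}),\qquad\varphi_u=h_{P_u}-h_{Q_u}.
\]
Since $W$ is irreducible, $P_u$ has dimension $r$.

\begin{lemma}\label{lem:caps}
The functions $h_{P_u}$, $h_{Q_u}$ and $\varphi_u$ are linear on every chamber. We have $\varphi_u(u)=1$, and $\varphi_u(v)=0$ for all other $v\in U$. Moreover,
\[
V(P_u,\ldots,P_u,\varphi_u)=V(P_u,\ldots,P_u,\varphi_u,\varphi_u)=0.
\]
\end{lemma}
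\begin{proof}
Let $z$ lie in the closed fundamental chamber $C$. If $v\in W\varpi_i$ is not $\varpi_i$, then $\la v,\alpha_j\ra<0$ for some $j$, and reflecting $v$ in $\alpha_j$ does not decrease $\la v,z\ra$. Repeating this we arrive at $\varpi_i$, and the preceding vector is $\varpi_i-\alpha_i$. So on $W\varpi_i$ the function $\la\cdot,z\ra$ is largest at $\varpi_i$, and on the rest of the orbit it is largest at $\varpi_i-\alpha_i$. It follows that, for $u\in W\varpi_i$ and $g\in W$, the restriction of $h_{P_u}$ to $gC$ is $g\varpi_i$. The restriction of $\varphi_u$ is $g\alpha_i$ if $u=g\varpi_i$, and zero otherwise. This proves the first two statements.

The polytope $(1-\varepsilon)P_u+\varepsilon Q_u$ has support function $h_{P_u}-\varepsilon\varphi_u$, which is linear on chambers. So it is cut out by the inequalities belonging to the vectors of $U$, and it equals $P_u\cap\{u\leq\la u,u\ra-\varepsilon\}$. The function $u$ has its maximum on $P_u$ only at the vertex $u$. For small $\varepsilon>0$ the volume is therefore $\vol(P_u)-c\varepsilon^r$ with a constant $c$. Comparing the coefficients of $\varepsilon$ and $\varepsilon^2$ gives the last statement.
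\end{proof}

In particular, every function $h$ which is linear on chambers equals $\sum_{u\in U}h(u)\varphi_u$. Also, if $\alpha$ is a root with $\alpha(u)\neq0$, then $\varphi_u$ vanishes on $\alpha^\perp$.

\subsection{Consequences of the main theorem}
For rational polytopes $A_i$, the polynomial $f_A$ is a positive rational multiple of the polynomial of base point free divisors on a smooth projective toric variety, over any $k$ \cite[Section~5.4]{Ful93}. By approximation, every $f_A$ is a K\"ahler volume polynomial and a volume polynomial over every $k$.

\begin{corollary}\label{cor:closed}
Let $n\geq24$ and $d\geq1$. The polynomials $f_\delta$ of $n$ nef classes on compact K\"ahler manifolds of dimension $d$ form a closed set if and only if $d\leq2$.
\end{corollary}
\begin{proof}
For $d\geq3$ regard the polynomial of Theorem~\ref{thm:main} as a polynomial in $n$ variables. For $d=1$ every linear form with non-negative coefficients is attained on $\PP^1$.

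Let $d=2$. The Hessian $M$ of a K\"ahler volume polynomial has non-negative entries and at most one positive eigenvalue. We show that every such $M\neq0$ is the Gram matrix of nef classes on a surface. Take a curve $C$ of genus $n$, and an elliptic curve $C'$ which is not isogenous to a factor of the Jacobian of $C$. On $X=C\times C'$ the N\'eron--Severi group is generated by the two fibre classes, so every curve has non-negative square. Let $\mathcal P$ be the component of $\{\alpha^2>0\}\subset H^{1,1}(X,\RR)$ which contains the K\"ahler classes. All curves lie in $\overline{\mathcal P}$, so they have positive intersection with every class in $\mathcal P$. By \cite[Theorem~0.1]{DP} the cone $\mathcal P$ is the K\"ahler cone.

The intersection form on $H^{1,1}(X,\RR)$ has signature $(1,2n+1)$. Hence there are classes $\delta_i$ with $\delta_i\delta_j=M_{ij}$. Their sum $\sigma$ has positive square, and after a common change of sign $\sigma\in\mathcal P$. Since $\delta_i^2\geq0$ and $\delta_i\sigma\geq0$, each $\delta_i$ lies in $\overline{\mathcal P}$ and is nef.
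\end{proof}

\begin{corollary}\label{cor:realizable}
For $d\geq3$ the polynomial of Theorem~\ref{thm:main} is a volume polynomial over every algebraically closed field and is realizable over none. Over each such field there is a $d$-dimensional integral cycle class on $(\PP^d)^{24}$ which is a limit of positive multiples of classes of irreducible subvarieties, although no positive multiple of it is the class of an irreducible subvariety.
\end{corollary}
\begin{proof}
The first statement holds because realizable polynomials are attained. Write the polynomial as $\sum c_\alpha\lambda^\alpha/\alpha!$ and consider the class $\sum c_\alpha[\PP^{\alpha_1}\times\cdots\times\PP^{\alpha_{24}}]$. An irreducible subvariety representing a positive multiple of it would attain the polynomial. On the other hand, on each approximating toric variety, $d+1$ general sections of each divisor define a morphism to $(\PP^d)^{24}$. Suitable multiples of the classes of the images converge to the given class.
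\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We use Section~\ref{sec:weights} with $W=S_4$ acting on $E=\{z_0+z_1+z_2+z_3=0\}\subset\RR^4$. Put
\[
t=e_1-e_0,\qquad x=e_2-e_0,\qquad y=e_3-e_0,
\]
and normalize the volume on $E$ so that $t,x,y$ span a parallelepiped of volume one. The vectors $t$, $x$, $y$ and $y-t$ are roots. We describe a point $z\in E$ by its coordinates $(t(z),x(z),y(z))$. Then $U$ consists of the $14$ non-zero vectors in $\pm\{0,1\}^3$. There are three polytopes $P_u$, namely two tetrahedra and an octahedron, and there are $14$ polytopes $Q_u$. To these we add the segments
\[
T=[0,t],\qquad S=[0,x],\qquad H_0=[0,y],\qquad H_1=[0,y-t],
\]
the two planar bodies
\[
K=\sum_{j\geq0}2^{-j}\,[0,x-jt],\qquad K'=\sum_{j\geq0}2^{-j}\,[0,x-y-jt],
\]
and the standard simplex $Y\subset\RR^{d-3}$, which is a point if $d=3$. This gives $24$ bodies $A_i$ in $E\times\RR^{d-3}\cong\RR^d$. The bodies $K$ and $K'$ are chosen so that
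\begin{equation}\label{eq:selfsimilar}
h_K=h_{K'}\ \text{ on }y^\perp,\qquad h_K=h_S+\tfrac12h_{K'}\ \text{ on }(y-t)^\perp .
\end{equation}

\begin{lemma}\label{lem:rational}
The polynomial $f_A$ has rational coefficients.
\end{lemma}
\begin{proof}
By (M3) we may assume $d=3$. All bodies other than $K$ and $K'$ are rational polytopes with respect to the basis $t,x,y$. A mixed volume in which $K$ or $K'$ fills $s\geq1$ places equals $\sum_{j\in\NN^s}2^{-|j|}g(j)$, where
\[
g(j)=V([0,m_1-j_1t],\ldots,[0,m_s-j_st],B_{s+1},\ldots,B_3),
\]
with $m_i\in\{x,x-y\}$ and rational polytopes $B_i$. This is a rational piecewise linear function of $(m_1-j_1t)\wedge\cdots\wedge(m_s-j_st)$. Indeed, for $s=1$ this is Cauchy's projection formula, for $s=2$ it is a multiple of a width of $B_3$, and for $s=3$ it is a multiple of the absolute value of a determinant. The wedge product is an affine function of $j$, because $t\wedge t=0$.

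So $\NN^s$ splits into the sets of lattice points of finitely many rational polyhedra, on each of which $g$ is affine with rational coefficients. The generating function of each such set is an integer polynomial divided by a product of factors $1-\zeta^a$ with $0\neq a\in\NN^s$, see \cite{Bar}. It and its partial derivatives take rational values at $\zeta=(\frac12,\ldots,\frac12)$.
\end{proof}

After dilating all bodies by a suitable integer the coefficients become integers. It remains to prove that $f_A$ is not attained. \emph{For the rest of this section we assume that $f_A=f_\delta$ for nef classes on some $X$.} We denote a body and its class by the same letter, and for $a,b,c\in\cN(X)$ we write
\[
\la a,b,c\ra=a\cdot b\cdot c\cdot Y^{d-3}.
\]
By (M3), $\la[h_1],[h_2],[h_3]\ra$ is a fixed positive multiple of the mixed volume $V(h_1,h_2,h_3)$ in $E$. If $a$ is nef, then the form $\la a,\cdot,\cdot\ra$ has at most one positive eigenvalue by (F2). We let $P$ denote any one of the polytopes $P_u$.

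Apply Proposition~\ref{prop:effective} to $L=P_u+Y$ and the class $[\varphi_u]$. The difference $L-[\varphi_u]=Q_u+Y$ is nef, and the numerical hypotheses follow from Lemma~\ref{lem:caps} and (M3). So we can choose an effective divisor $D_u$ of class $[\varphi_u]$ for every $u\in U$. We will repeatedly use the following consequence of (F1):
\begin{equation}\label{eq:components}
\text{if $a,b$ are nef and $\la a,b,D_u\ra=0$, then $\la a,b,\Gamma\ra=0$ for all components $\Gamma$ of $D_u$.}
\end{equation}
For $m\in E$ define divisors
\[
\dv(m)=\sum_{u\in U}m(u)D_u,\qquad F=\sum_{t(u)=1}D_u .
\]
The class of $\dv(m)$ is $[m]=0$. The class of $F$ is $T$, because $h_T=\max(t,0)$ is linear on chambers. Write $F=\sum_{\Gamma\in\cC}a_\Gamma\Gamma$, where $\cC$ is a \emph{finite} set of prime divisors and $a_\Gamma>0$. To each $\Gamma\in\cC$ we attach the point
\[
p_\Gamma=\frac1{a_\Gamma}\sum_{u\in U}\ord_\Gamma(D_u)\,u\in E,\qquad\text{so that}\qquad\ord_\Gamma\dv(m)=a_\Gamma\,m(p_\Gamma).
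\]
We will show that there are infinitely many different points $p_\Gamma$.

\begin{lemma}\label{lem:restrict}
Let $H=[0,m]$ be $H_0$ or $H_1$. Let $h$ be a linear combination of the support functions of our bodies in $E$, and suppose that $h$ is linear on $m^\perp$. Then $\la H,[h],b\ra=0$ for all $b\in\cN(X)$.
\end{lemma}
\begin{proof}
By (M1) we have $\la H,[h],[h]\ra=\la H,[h],P\ra=0$ and $\la H,P,P\ra>0$. Now apply Lemma~\ref{lem:lorentz}(2).
\end{proof}

\begin{lemma}\label{lem:transport}
Let $\Gamma\in\cC$.
\begin{enumerate}
\item We have $\la K,H_0,\Gamma\ra=\la K',H_0,\Gamma\ra$. If this number is positive, then $y(p_\Gamma)=0$.
\item We have $\la K,H_1,\Gamma\ra=\la S,H_1,\Gamma\ra+\frac12\la K',H_1,\Gamma\ra$. If $\la K',H_1,\Gamma\ra$ is positive, then $y(p_\Gamma)=t(p_\Gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two identities follow from \eqref{eq:selfsimilar} and Lemma~\ref{lem:restrict}. Let $H=[0,m]$ be $H_0$ or $H_1$, and suppose $\la K',H,\Gamma\ra>0$. If $m(u)\neq0$, then $\varphi_u$ vanishes on $m^\perp$, so $\la K',H,D_u\ra=0$ by (M1). By \eqref{eq:components}, $\Gamma$ is not a component of any such $D_u$. Hence $m(p_\Gamma)=0$.
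\end{proof}

\begin{lemma}\label{lem:start}
There is a $\Gamma\in\cC$ with $p_\Gamma=(1,0,1)$ and $\la S,H_1,\Gamma\ra>0$.
\end{lemma}
\begin{proof}
Let $w=\frac12(t-x+y)$. This is the element of $U$ with coordinates $(1,0,1)$. The segments $S$ and $H_1$ span $w^\perp$. By (M2), the number $\la S,H_1,D_u\ra$ is positive for $u=\pm w$ and zero otherwise. Choose a component $\Gamma$ of $D_w$ with $\la S,H_1,\Gamma\ra>0$. Then $\Gamma\in\cC$, and $\Gamma$ is not a component of $D_u$ for $u\neq\pm w$. To obtain $p_\Gamma=w$ it suffices to show that $\Gamma$ is not a component of $D_{-w}$.

The octahedron $P_w$ has the vertices $\pm w$ and $\pm\frac12(x\pm(y-t))$. On the plane $(y-t)^\perp$ we therefore have
\[
h_{P_w}=\max(|w|,\tfrac12|x|),\qquad h_{Q_{w}}=\max(-w,\tfrac12|x|),\qquad h_{Q_{-w}}=\max(w,\tfrac12|x|).
\]
So on this plane $h_{Q_w}+h_{Q_{-w}}-h_{P_w}-h_S$ is the linear function $-\frac12x$, and Lemma~\ref{lem:restrict} gives
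\begin{equation}\label{eq:octahedron}
\la Q_w,H_1,\Gamma\ra+\la Q_{-w},H_1,\Gamma\ra=\la P_w,H_1,\Gamma\ra+\la S,H_1,\Gamma\ra>0 .
\end{equation}
On the same plane $\varphi_{-w}=\max(-w-\frac12|x|,0)$. The projection of $Q_w$ to the plane is a triangle, and at each of its edge normals two of the functions $-w,\frac12x,-\frac12x$ attain their common maximum. Thus $\varphi_{-w}$ vanishes at all three edge normals, so its mixed area with the triangle is zero. By (M1) we get $\la Q_w,H_1,D_{-w}\ra=0$, and symmetrically $\la Q_{-w},H_1,D_w\ra=0$. If $\Gamma$ were a component of both $D_w$ and $D_{-w}$, then the left side of \eqref{eq:octahedron} would vanish by \eqref{eq:components}.
\end{proof}

The next statement is proved in the same way as Zariski's lemma on the fibres of a fibred surface.

\begin{proposition}\label{prop:zariski}
Let $(B,\Pi)$ be $(K,\spn(t,x))$ or $(K',\spn(t,x-y))$. For a linear function $\xi$ on $\Pi$, let $F_\xi$ be the sum of the $a_\Gamma\Gamma$ over those $\Gamma\in\cC$ with $m(p_\Gamma)=\xi(m)$ for all $m\in\Pi$. Then
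\[
\la B,H_0,F_\xi\ra>0\quad\Longleftrightarrow\quad\la B,H_1,F_\xi\ra>0 .
\]
\end{proposition}
\begin{proof}
Put $q=\la B,\cdot,\cdot\ra$. We have $\Pi=e^\perp$, where $e\in U$ is $(0,0,1)$ in the first case and $(0,1,1)$ in the second. Both $B$ and $T$ lie in $\Pi$. By (M2) and \eqref{eq:components},
\begin{equation}\label{eq:vertical}
q(T,\Gamma)=0\quad\text{for every component $\Gamma$ of a divisor $D_u$ with $u\neq\pm e$.}
\end{equation}
This applies to all $\Gamma\in\cC$, since $t(e)=0$.

Fix $m\in\Pi$ and write $\dv(m)=Z+R$, where $Z=\sum_{\Gamma\in\cC}a_\Gamma m(p_\Gamma)\Gamma$. A component $\Gamma'$ of $R$ does not belong to $\cC$, and it is a component of some $D_u$ with $m(u)\neq0$. So \eqref{eq:vertical} gives
\[
0=q(T,\Gamma')=\sum_{\Gamma\in\cC}a_\Gamma q(\Gamma,\Gamma').
\]
All terms are non-negative by (F1), so they all vanish. Hence $q(Z,R)=0$, and $q(Z,Z)=q(Z,\dv(m))=0$. On the other hand, the relations $\sum_{\Gamma'\in\cC}a_{\Gamma'}q(\Gamma,\Gamma')=q(\Gamma,T)=0$ for $\Gamma\in\cC$ give
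\[
q(Z,Z)=-\frac12\sum_{\Gamma\neq\Gamma'\in\cC}a_\Gamma a_{\Gamma'}\,q(\Gamma,\Gamma')\,\bigl(m(p_\Gamma)-m(p_{\Gamma'})\bigr)^2 .
\]
We conclude that $m(p_\Gamma)=m(p_{\Gamma'})$ for all $m\in\Pi$ whenever $\Gamma,\Gamma'\in\cC$ satisfy $q(\Gamma,\Gamma')>0$.

It follows that $q(F_\xi,F-F_\xi)=0$. By \eqref{eq:vertical} we also have $q(F_\xi,T)=q(T,T)=0$. So $q$ vanishes identically on the span of $F_\xi$ and $T$. Since $B$ is two-dimensional, $q(T,P)$ and $q(P,P)$ are positive. Put $\nu=q(F_\xi,P)/q(T,P)$. By Lemma~\ref{lem:lorentz}(2) the class $F_\xi-\nu T$ lies in the radical of $q$. Therefore
\[
\la B,H_i,F_\xi\ra=\nu\,\la B,H_i,T\ra\qquad(i=0,1).
\]
The numbers $\la B,H_i,T\ra$ are positive by (M2), because $y$ and $y-t$ do not lie in $\Pi$. So both conditions are equivalent to $\nu>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $j\geq0$ put
\begin{align*}
\cC_j&=\{\Gamma\in\cC\mid t(p_\Gamma)=1,\ x(p_\Gamma)=j\},\\
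\cC'_j&=\{\Gamma\in\cC\mid t(p_\Gamma)=1,\ x(p_\Gamma)-y(p_\Gamma)=j\}.
\end{align*}
We show by induction that every $\cC_j$ contains a $\Gamma$ with $\la K,H_1,\Gamma\ra>0$. For $j=0$ this follows from Lemma~\ref{lem:start} and Lemma~\ref{lem:transport}(2).

Assume it holds for $j$. By Proposition~\ref{prop:zariski} for $K$, there is a $\Gamma_1\in\cC_j$ with $\la K,H_0,\Gamma_1\ra>0$. By Lemma~\ref{lem:transport}(1) we have $\la K',H_0,\Gamma_1\ra>0$ and $y(p_{\Gamma_1})=0$, so $\Gamma_1\in\cC'_j$. By Proposition~\ref{prop:zariski} for $K'$, there is a $\Gamma_2\in\cC'_j$ with $\la K',H_1,\Gamma_2\ra>0$. By Lemma~\ref{lem:transport}(2) we have $\la K,H_1,\Gamma_2\ra>0$ and $y(p_{\Gamma_2})=1$, so $\Gamma_2\in\cC_{j+1}$. This completes the induction.

The sets $\cC_0,\cC_1,\ldots$ are thus non-empty and pairwise disjoint, which is impossible because $\cC$ is finite. Hence $f_A$ is not attained. Together with Lemma~\ref{lem:rational} this proves the theorem.
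\end{proof}

\begin{remark}
If we truncate the sums defining $K$ and $K'$ after $N$ terms, then the polynomial is attained on a toric variety. The second identity in \eqref{eq:selfsimilar} then fails by a segment of length $O(N2^{-N})$, which is enough to stop the induction.
\end{remark}

\section{Application to reflection groups}\label{sec:coxeter}

Let $W$ be an irreducible finite reflection group on $\RR^d$ with $d\geq3$. A \emph{generalized $W$-permutohedron} is a polytope whose support function is linear on every chamber. Up to translation these polytopes form a finitely generated cone under Minkowski addition, see \cite{ACEP}. Let $A_1,\ldots,A_n$ generate this cone.

The polytope algebra of the $W$-permutohedron satisfies the Hodge--Riemann relations whether or not $W$ is crystallographic \cite{McM}. We show that nevertheless, in the non-crystallographic cases, no K\"ahler manifold or projective variety has nef classes with these intersection numbers.

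\begin{lemma}\label{lem:ray}
Let $h\neq0$ be a nef class which is the class of an effective divisor. Suppose that $h^2L^{d-2}=0$ for a nef class $L$ with $L^d>0$. Then $h$ is a real multiple of the class of a divisor with integer coefficients.
\end{lemma}
\begin{proof}
By (F3) we may assume that $L$ is the sum of a polarization $\omega$ and an effective divisor. Then $0\leq h^2\omega^{d-2}\leq h^2L^{d-2}=0$. Write $h=\sum a_i\Gamma_i$ with prime divisors $\Gamma_i$ and $a_i>0$. Since $h$ is nef, we get $h\Gamma_i\omega^{d-2}=0$ for all $i$.

In case (P) it follows from (F1) that $h\Gamma_i$ has zero intersection with all products of divisors. In case (K) the class $(h+\varepsilon\omega)\Gamma_i$ contains a closed positive current whose mass tends to zero with $\varepsilon$, so $h\Gamma_i=0$ in $H^4(X,\RR)$. In both cases these conditions form a system of linear equations with rational coefficients for the vector $(a_i)$.

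For any solution $(b_i)$, the class $h'=\sum b_i\Gamma_i$ satisfies $h'\Gamma_i\omega^{d-2}=0$ for all $i$. So the span of $h$ and $h'$ is totally isotropic for the form $\alpha\beta\omega^{d-2}$, and (F2) gives $h'\in\RR h$. The vector $(a_i)$ is a real linear combination of integer solutions, and at least one of them has $h'\neq0$.
\end{proof}

\begin{theorem}\label{thm:coxeter}
The polynomial $f_A$ is attained if and only if $W$ is not of type $H_3$ or $H_4$.
\end{theorem}
\begin{proof}
If $W$ is not of type $H_3$ or $H_4$, then it is a Weyl group, and the fan of chambers defines a smooth projective toric variety. The $A_i$ define nef $\RR$-divisors on it, whose intersection numbers are proportional to the mixed volumes.

Now let $W$ be of type $H_3$ or $H_4$, and suppose that $f_A=f_\delta$ on some $X$. By Lemma~\ref{lem:linear}, every generalized $W$-permutohedron has a well-defined nef class on $X$. By Lemma~\ref{lem:caps} and Proposition~\ref{prop:effective} with $L=[P_u]$, every $[\varphi_u]$ is the class of an effective divisor. For a root $\alpha$, the segment $[0,\alpha]$ is a generalized $W$-permutohedron with support function $\sum_u\max(\alpha(u),0)\varphi_u$. Its class $\eta_\alpha$ is therefore nef and effective. It is non-zero and satisfies $\eta_\alpha^2[P_u]^{d-2}=0$. By Lemma~\ref{lem:ray} it is a real multiple of an integral divisor class.

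The root system contains a subsystem of type $I_2(5)$. So there are roots $\gamma_0,\ldots,\gamma_3$ in one plane such that the angle between $\gamma_i$ and $\gamma_j$ is $|i-j|\pi/5$. Choose roots $\beta_1,\ldots,\beta_{d-2}$ which together with this plane span $\RR^d$. The mixed volume of $d$ segments is proportional to the absolute value of their determinant, so
\[
c_{ij}:=\eta_{\gamma_i}\eta_{\gamma_j}\eta_{\beta_1}\cdots\eta_{\beta_{d-2}}=c\,\sin\frac{|i-j|\pi}5
\]
with a constant $c>0$. The ratio
\[
\frac{c_{02}\,c_{13}}{c_{01}\,c_{23}}=4\cos^2\frac\pi5=\frac{3+\sqrt5}2
\]
does not change when the classes are rescaled individually. It is therefore a quotient of products of intersection numbers of integral divisors, and so it is rational. This is a contradiction.
\end{proof}

\begin{remark}
The restriction on the rank is necessary. For dihedral groups $f_A$ is always attained, by the proof of Corollary~\ref{cor:closed}.
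\end{remark}

\end{document}
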